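# Sharp rates for differentially private testing: the Cox model, exponential families, and Gaussian means in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax rates of private binary testing and private identity testing in the Cox model. This solves both problems left open by Hung and Yu (2026). The identity rate follows from a general theorem on exponential tilts of an unknown symmetric law, which needs only four moments and loses no logarithms. We also determine the sample complexity of private Gaussian mean testing up to constants, and attain it in polynomial time up to one logarithm of the separation. The best previous polynomial-time test was suboptimal by a factor as large as $d^{1/4}$.

## 1. Introduction

Throughout, $0<\epsilon\le1$, and datasets of $n$ records are neighbours if they differ in one record. A test *succeeds* if its worst-case type I and type II errors sum to at most $1/3$. Our tests are $(\epsilon,0)$-differentially private ("$\epsilon$-DP"). They use the Laplace mechanism: adding $\mathrm{Lap}(s/\epsilon)$ noise to a statistic of sensitivity $s$ is $\epsilon$-DP. Our lower bounds hold for $(\epsilon,\epsilon)$-DP tests, and hence for all $\delta\le\epsilon$.

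### 1.1 Previous results

**The Cox model.** Hung and Yu [1] bound the squared separation $r^2$ needed to test Cox coefficients privately. For two given coefficient vectors they obtain
$$\frac dn+\frac d{n^2\epsilon^2}\lesssim r^2\lesssim \frac dn+\frac{d^2\log^2n}{n^2\epsilon^2}.$$
For identity testing they obtain
$$\frac{d^{3/2}}n\lesssim r^2\lesssim\log^4(nd)\Big(\frac{d^{3/2}}n+\frac{d^4}{n^2}+\frac{d^2}{n^{3/2}\epsilon}+\frac{d^2}{n^2\epsilon^2}\Big).$$
Their upper bounds require $n\gtrsim d^2\log^4(nd)$. They leave both optimal rates open.

**Gaussian means.** Consider testing $N(0,I_d)$ against $N(\mu,I_d)$ with $\|\mu\|\ge\alpha$. Improving on Canonne et al. [2], Narayanan [3, Theorems 1.4–1.6] showed for $\alpha,\epsilon\le1/2$ that $\Omega(n_*)$ samples are necessary, where
$$n_*=\frac{\sqrt d}{\alpha^2}+\frac{d^{1/3}}{\alpha^{4/3}\epsilon^{2/3}}+\frac1{\alpha\epsilon}.$$
His inefficient test uses $n_*\operatorname{polylog}(n_*)$ samples. His polynomial-time test uses $\tilde O(\sqrt d/\alpha^2+d^{1/4}/(\alpha\epsilon))$. An efficient near-optimal test is known for the related robust problem [4], but it has no privacy guarantee.

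**Regression.** Hung [5] recently found the rates for linear and generalised linear models with sub-Gaussian designs, up to a cubed logarithm. The polynomial-time tests there attain these rates when $\epsilon\gtrsim n^{-1/2}$, the regime in which privacy does not affect the rate.

### 1.2 New results

For a kurtosis parameter $1\le q\le d$, put
$$\alpha_*^2=\frac{\sqrt d}{n}+\frac{\sqrt d}{n^{3/2}\epsilon}+\frac q{n^2\epsilon^2}.$$
Constants $c,C$, and those implicit in $\lesssim$, depend only on the regularity constant $B\ge1$ below.

**The Cox model.** A subject has a covariate path $Z(t)\in\mathbb R^d$ and a censoring time in $[0,1]$. Given these, its failure time has hazard $\lambda_0(t)e^{\beta\cdot Z(t)}$. We observe $Z$, the at-risk indicator $Y(t)$, and the counting process $N(t)$ of observed failures. Write $d\Lambda_0=\lambda_0\,dt$ and
$$w=Ye^{\beta\cdot Z},\qquad \bar z(t)=\frac{\mathbb E[w(t)Z(t)]}{\mathbb E\,w(t)},\qquad M_j(u)=\mathbb E\int_0^1 w\,\{u\cdot(Z-\bar z)\}^j\,d\Lambda_0 .$$
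Let $\mathcal C(B,q)$ be the set of laws with $\|Z(t)\|,\|\beta\|,\lambda_0\le B$ and $\mathbb P(Y(1)=1)\ge1/B$ such that, for all unit vectors $u$,
$$\frac1{Bd}\le M_2(u)\le\frac Bd,\qquad M_4(u)\le\frac{4B^3q}{d^2}.$$

For $q=d$ the last condition is automatic. So $\mathcal C(B,d)$ is the class of [1] without its Lipschitz condition on $Z$. Our hard instances have time-constant covariates, so imposing that condition changes nothing.

**Theorem 1.** *Let both hypotheses range over $\mathcal C(B,q)$, and put*
$$R^2=d\alpha_*^2=\frac{d^{3/2}}n+\frac{d^{3/2}}{n^{3/2}\epsilon}+\frac{qd}{n^2\epsilon^2},\qquad R_{\rm bin}^2=\frac dn+\frac{qd}{n^2\epsilon^2}.$$

*(a) Let $\|\beta_0\|\le B$. An $\epsilon$-DP test, not depending on $q$, succeeds for $\beta=\beta_0$ against $\|\beta-\beta_0\|\ge CR$. If $\|\beta_1-\beta_0\|\ge CR_{\rm bin}$, an $\epsilon$-DP test succeeds for $\beta_0$ against $\beta_1$.*

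*(b) Let $\|\beta_0\|\le1$ and let $B$ exceed an absolute constant. No $(\epsilon,\epsilon)$-DP test succeeds against $\|\beta-\beta_0\|=c\min(R,1)$. There is a $\beta_1$ at distance $c\min(R_{\rm bin},1)$ from $\beta_0$ against which none succeeds. For $q=1$, both bounds hold at every individual null law in $\mathcal C(B,1)$, with alternatives from $\mathcal C(3B,1)$.*

*(c) An $\epsilon$-DP test running in time $O(nd+n\log n)$ succeeds against*
$$\|\beta-\beta_0\|^2\ge C\Big(\frac{d^{3/2}+d\log n}n+\frac{d^2}{n^2\epsilon^2}\Big).$$

Taking $q=d$, the answers to the two questions of [1] are
$$r^2_{\rm binary}\asymp\frac dn+\frac{d^2}{n^2\epsilon^2},\qquad r^2_{\rm identity}\asymp\frac{d^{3/2}}n+\frac{d^2}{n^2\epsilon^2}.$$
Thus privacy is free for identity testing exactly when $\epsilon\gtrsim d^{1/4}/\sqrt n$. For designs with bounded kurtosis the threshold is $1/\sqrt n$. The fast test in (c) is optimal over the class of [1] whenever $d\ge\log^2n$.

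**The general theorem.** Call a random vector $V$ *$\gamma$-tilted* if its law is $e^{\gamma\cdot v}$ times a measure symmetric under $v\mapsto-v$. Equivalently, its law is
$$(1+\tanh\gamma\cdot v)\,\nu(dv)$$
for a symmetric probability measure $\nu$, which we treat as an unknown nuisance parameter. For example, $YX$ is $\beta/2$-tilted in logistic regression with $Y=\pm1$. It is $\beta/\sigma^2$-tilted in linear regression with $N(0,\sigma^2)$ errors. Both statements hold for any design.

We assume that, for all unit $u$,
$$B^{-1}\le\mathbb E(u\cdot V)^2\le B,\qquad \mathbb E\,\|V\|^2(u\cdot V)^2\le Bd,\qquad\mathbb E(u\cdot V)^4\le Bq.\tag{M}$$
These conditions involve only $\nu$. After enlarging $B$, the middle one follows from the others if $q=1$ or if $\|V\|^2\lesssim d$.

**Theorem 2.** *(a) For $n\ge Cd$ there is an $\epsilon$-DP test, depending only on $(n,d,\epsilon,B)$, with the following property for every $q$ and every $\gamma$-tilted law satisfying (M). It rejects with probability at most $1/6$ if $\gamma=0$, and with probability at least $5/6$ if*
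$$C\alpha_*\le\min(\|\gamma\|,1)\le B/\sqrt q .$$

*(b) Fix any symmetric $\nu$ satisfying (M). Even if $\nu$ is known, no $(\epsilon,\epsilon)$-DP test succeeds for $\gamma=0$ against $\|\gamma\|=\alpha$ when*
$$\alpha^2\le c\Big(\frac{\sqrt d}n+\frac{\sqrt d}{n^{3/2}\epsilon}+\frac1{(n\epsilon\,\min_{\|u\|=1}\mathbb E|u\cdot V|)^2}\Big).$$

For $q=1$ the upper restriction on $\gamma$ is vacuous, and a single test is rate-optimal at every $\nu$. For general $q$, the bounds match at the following law $\nu_q$. Its coordinates are independent and symmetric. The first has modulus $\sqrt q$ with probability $1/q$ and is otherwise zero, and the others are uniform signs.

**Corollary 3.** *Let $P_0$ be a centred law on $\mathbb R^d$ with $\mathbb E(u\cdot X)^2\ge1/B$ and $\mathbb Ee^{|u\cdot X|/B}\le2$ for all unit $u$. Let $P_\theta\propto e^{\theta\cdot x}P_0$ for $\|\theta\|\le c$. Take $q=1$, and suppose $n\ge Cd$ and $C\alpha_*\le c$. Then the private minimax separation for testing $\theta=0$ is of order $\alpha_*$. This remains true if $P_0$ is unknown and available only through a second private sample of size $n$.*

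The test in Theorem 2 maximises a nonconcave function, and we do not claim that it is efficient. For Gaussian means, a different method gives an efficient test and also covers $n<d$.

**Theorem 4.** *Let $\alpha,\epsilon\le1/2$. The sample complexity of $\epsilon$-DP Gaussian mean testing is $\Theta(n_*)$. A polynomial-time $\epsilon$-DP test succeeds with $O(n_*\log(e/\alpha))$ samples.*

We do not treat the sparse alternatives or the general error distributions of [5].

## 2. A bounded substitute for the chi-squared statistic

Fix $x_1,\dots,x_n\in\mathbb R^d$ and $\lambda>0$, and let $H=\sum_ix_ix_i^\top$. For $g=(a,b)\in\mathbb R^n\times\mathbb R^n$, define
$$W_g(\theta)=\sum_i\big\{a_i\sin(\theta\cdot x_i)+b_i(\cos(\theta\cdot x_i)-1)\big\},\qquad F_\lambda(g;x)=\max_{\theta\in\mathbb R^d}\Big\{W_g(\theta)-\frac\lambda2\|\theta\|^2\Big\}.$$
Linearising $W_g$ would give the chi-squared statistic $\|\sum a_ix_i\|^2/(2\lambda)$. The trigonometric functions bound the influence of each $x_i$. They also give the exact identity
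$$W_g(h+\theta)=W_g(h)+W_{R_hg}(\theta),\tag{1}$$
where $R_h$ rotates each pair $(a_i,b_i)$ through the angle $h\cdot x_i$. The map $R_h$ preserves the standard Gaussian law.

The function $F_\lambda$ is convex and Lipschitz in $g$. Where it is differentiable, every maximiser $\hat\theta$ satisfies
$$\nabla_gF_\lambda=\big(\sin\hat\theta\cdot x_i,\ \cos\hat\theta\cdot x_i-1\big)_{i\le n}.$$
These values determine $\nabla W_g(\hat\theta)=\lambda\hat\theta$. So for almost every $g$ the maximiser $\hat\theta(g)$ is unique, and
$$\|\nabla_gF_\lambda\|^2=Q(\hat\theta),\qquad\text{where } Q(\theta)=2\sum_i(1-\cos\theta\cdot x_i).\tag{2}$$
Also $\hat\theta(-a,b)=-\hat\theta(a,b)$.

The key lemma says that, in every direction, the maximiser fluctuates no more than it does in the linearised problem.

**Lemma 5.** *If $g$ is standard Gaussian, then $\mathbb E\,\hat\theta\hat\theta^\top\preceq H/\lambda^2$ and $\mathbb EF_\lambda\le\operatorname{tr}H/\lambda$.*

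*Proof.* We use two classical facts. Marginals of log-concave functions are log-concave [6]. A probability density equal to the standard Gaussian density $\varphi$ times a log-concave function has covariance at most $I$ [7].

Fix $\kappa>0$. Given $g$, draw $\theta$ with density proportional to $\exp\kappa\{W_g(\theta)-\lambda\|\theta\|^2/2\}$. Put $g^*=(a^*,b^*)=R_\theta g$. By (1), the pair $(\theta,g^*)$ has density $\varphi(g^*)/J(\theta,g^*)$, where
$$J(\theta,g^*)=\int\exp\kappa\Big\{W_{g^*}(y)-\lambda\theta\cdot y-\frac\lambda2\|y\|^2\Big\}\,dy .$$
The exponent is affine in $(\theta,g^*)$, so $J$ is log-convex by Hölder's inequality. Integrating out $\theta$, the density of $g^*$ is $\varphi$ times a log-concave function. It is even in $a^*$, so $\mathbb E\,a^*a^{*\top}\preceq I$.

By (1), $\nabla W_g(\theta)=\nabla W_{g^*}(0)=\sum_ia_i^*x_i$. Hence, for every $v$,
$$\mathbb E\,(v\cdot\nabla W_g(\theta))^2\le v^\top Hv.$$
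As $\kappa\to\infty$, the conditional law of $\theta$ converges weakly to the point mass at $\hat\theta(g)$, for almost every $g$. Fatou's lemma and $\nabla W_g(\hat\theta)=\lambda\hat\theta$ give the first claim.

For the second, note that $F_\lambda-F_{2\lambda}\le\lambda\|\hat\theta\|^2/2$, and that $F_\lambda\downarrow0$ as $\lambda\to\infty$. Sum the first claim over $\lambda,2\lambda,4\lambda,\dots$ ∎

A one-dimensional relative of this lemma is the log-concavity of Chernoff's density [8], recently strengthened in [9].

## 3. Proof of Theorem 2(a)

### Amplitudes

Let $\omega(a)=e^{-a^2/2}$. For $|\mu|\le1/3$, define the density
$$p_\mu(a)=\varphi(a)\{1+2\mu a\,\omega(a)\}.$$
Then $1/2\le p_\mu/\varphi\le3/2$. The mean of $p_\mu$ is $\mu/\sqrt2$, and its distribution function is $\Phi-\mu\varphi\omega$.

Let $a\mapsto a_\mu$ be the increasing map that sends $\varphi$ to $p_\mu$. Implicit differentiation gives $\partial_\mu a_\mu=\omega(a_\mu)/\{1+2\mu a_\mu\omega(a_\mu)\}$. This lies in $(0,2]$ and differs from $\omega(a)$ by at most $4|\mu|$. Therefore
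$$|a_\mu-a|\le2|\mu|,\qquad|a_\mu-a-\mu\omega(a)|\le2\mu^2.\tag{3}$$

### The test

Let $\eta\in(0,1)$ be a small constant, chosen below. Implicit constants in this section depend on neither $\eta$ nor the constant $C$ of the theorem. Set
$$k=\max(1/\epsilon,\sqrt d),\qquad t=\eta\min(1,k/\sqrt n),\qquad\lambda=\sqrt{nd}/t .$$
Take independent $A_i\sim p_{1/3}$ and $a_i,b_i\sim N(0,1)$. Define the deterministic statistic
$$\Psi(V_1,\dots,V_n)=\mathbb E_{A,b}F_\lambda((A,b);V)-\mathbb E_{a,b}F_\lambda((a,b);V).$$
Replacing $V_i$ changes the first maximum by at most $2|A_i|+2|b_i|$, and similarly for the second. So $\Psi$ has sensitivity at most $8$. We reject if
$$\Psi+\mathrm{Lap}(8k)>C_0k.$$
This test is $\epsilon$-DP.

For the analysis, write $V_i=\sigma_ix_i$, where $x_i\sim\nu$ and the sign $\sigma_i$ has conditional mean $m_i=\tanh(\gamma\cdot x_i)$. Put $\rho=\min(\|\gamma\|,1)$, so that $\mathbb Em_i^2\le B\rho^2$.

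The signs can be moved onto the amplitudes: $F_\lambda((A,b);V)=F_\lambda((\sigma A,b);x)$. Given $x$, the variables $\sigma_iA_i$ are independent with densities $p_{m_i/3}$. So we may realise $(\sigma A,b)$ as
$$g'=(a+\Delta,b),\qquad \Delta_i=(a_i)_{m_i/3}-a_i,$$
where $g=(a,b)$ is standard Gaussian. The second term of $\Psi$ does not depend on the signs. Thus
$$\mathbb E[\Psi\mid x]=\mathbb E[F_\lambda(g')-F_\lambda(g)\mid x].$$

### Step 1: the conditional variance

We show that
$$\mathbb E\operatorname{Var}(\Psi\mid x)\lesssim k^2+n^3\rho^2/\lambda^2.\tag{4}$$
Since $1/2\le p_\mu/\varphi\le3/2$, each $p_\mu$ satisfies the Poincaré inequality with constant $3$, and so do products of these laws. By Jensen's inequality and (2), the left side of (4) is at most $3\,\mathbb EQ(\theta')$, where $\theta'=\hat\theta(g')$.

Let $\zeta=\sup_\theta\{Q(\theta)-2Bn\|\theta\|^2\}$. For fixed $\theta$ we have $\mathbb EQ(\theta)\le Bn\|\theta\|^2$. Symmetrise with uniform signs $\xi_i$. The contraction inequality, which holds with an arbitrary offset [10], lets us replace the $1$-Lipschitz function $1-\cos$ by the identity. This gives
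$$\mathbb E\zeta\le\mathbb E\sup_\theta\Big\{4\sum_i\xi_i\,\theta\cdot x_i-Bn\|\theta\|^2\Big\}\le4d.$$

Comparing $\theta'$ with $0$, and using $\|\Delta\|\le\|m\|$, we get
$$\frac\lambda2\|\theta'\|^2\le W_g(\theta')+\|m\|\,Q(\theta')^{1/2}\le F_{\lambda/2}(g)+\frac\lambda4\|\theta'\|^2+\|m\|\,Q(\theta')^{1/2}.$$
Hence $Q(\theta')\le\zeta+(8Bn/\lambda)\{F_{\lambda/2}(g)+\|m\|Q(\theta')^{1/2}\}$, which implies
$$Q(\theta')\lesssim\zeta+nF_{\lambda/2}(g)/\lambda+n^2\|m\|^2/\lambda^2 .$$
By Lemma 5, the right side has expectation $\lesssim d+nt^2+n^3\rho^2/\lambda^2$. Both $d$ and $nt^2$ are at most $k^2$, which proves (4).

Under the null, $\mathbb E[\Psi\mid x]=0$ and $\rho=0$. Chebyshev's inequality then gives type I error at most $1/6$ for a suitable $C_0=C_0(B)$.

### Step 2: the conditional mean

Put $t_i=(x_i^\top Hx_i)^{1/2}/\lambda$. We claim that, for every $h\in\mathbb R^d$,
$$\mathbb E[\Psi\mid x]\ge\frac1{3\sqrt2}\sum_im_i\sin(h\cdot x_i)-\frac\lambda2\|h\|^2-\sum_i\big(m_i^2+|m_i|\,|h\cdot x_i|\big)t_i.\tag{5}$$

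Condition on $x$. Let $g^*=R_hg$ and $\theta^*=\hat\theta(g^*)$, and write $\delta_i=h\cdot x_i$ and $y_i=\theta^*\cdot x_i$. Evaluating the objective for $g'$ at $h+\theta^*$ and using (1) gives
$$F_\lambda(g')\ge F_\lambda(g^*)+W_g(h)-\lambda h\cdot\theta^*-\frac\lambda2\|h\|^2+\sum_i\Delta_i\sin(\delta_i+y_i).$$
Here $g^*$ has the law of $g$, and both $W_g(h)$ and $\theta^*$ have mean zero. Lemma 5 gives $\mathbb Ey_i^2\le t_i^2$.

Write $\mu_i=m_i/3$ and expand $\sin(\delta_i+y_i)=\sin\delta_i\cos y_i+\cos\delta_i\sin y_i$. For the first part, $\mathbb E\Delta_i=\mu_i/\sqrt2$ and (3) give
$$\big|\mathbb E[\Delta_i\cos y_i]-\mu_i/\sqrt2\big|\le2|\mu_i|t_i .$$
For the second part, the symmetry $a^*\mapsto-a^*$ gives $\mathbb E[\omega(a_i^*)\sin y_i]=0$. Moreover $\omega$ is $1$-Lipschitz and $\mathbb E(a_i-a_i^*)^2\le\delta_i^2$. By (3) and Cauchy–Schwarz,
$$\big|\mathbb E[\Delta_i\sin y_i]\big|\le(2\mu_i^2+|\mu_i||\delta_i|)\,t_i .$$
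Summing over $i$ proves (5).

### Step 3: power

Let $u=\gamma/\|\gamma\|$ and $z_i=u\cdot x_i$. By (M),
$$\mathbb E\big[z_i^2\,1\{|z_i|\le B\sqrt{2q}\}\big]\ge\frac1{2B}.$$
On this event $\rho|z_i|\le\sqrt2B^2$, so $m_iz_i\gtrsim\rho z_i^2$. Elsewhere $m_iz_i\ge0$. Also $|m_i|\le\rho(1+|z_i|)$ always. Consequently
$$\mathbb E\,m_iz_i\gtrsim\rho,\qquad\mathbb E|m_i||z_i|^3\lesssim\rho q,\qquad\mathbb E\,m_i^2z_i^2\lesssim\rho^2q.\tag{6}$$
Since $|\sin y-y|\le|y|^3/6$, for a small constant $c_1$ we obtain
$$\mathbb E\,m_i\sin(sz_i)\gtrsim\rho s\qquad\text{for }0<s\le c_1/\sqrt q.\tag{7}$$

Apply (5) with $h=su$, where
$$s=c_1\min(q^{-1/2},\,n\rho/\lambda),\qquad\text{and put }\Gamma=n\rho s .$$
Note that $\lambda s^2\le c_1\Gamma$. So for $c_1$ small enough, the first two terms of (5) together have mean at least $c_2\Gamma$, where $c_2=c_2(B)>0$. By (6), their standard deviation is $\lesssim\Gamma\sqrt{q/n}\le\Gamma\sqrt{d/n}$.

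For the last term of (5), since $n\ge d$,
$$\mathbb E[t_i\mid x_i]\le\frac{\|x_i\|^2+\sqrt{Bn}\,\|x_i\|}\lambda\lesssim t\Big(1+\frac{\|x_i\|^2}d\Big).$$
By (M), the last sum therefore has expectation
$$\lesssim nt(\rho^2+\rho s)=\Gamma(t\rho/s+t)\lesssim\Gamma\big(\eta+\sqrt{d/n}\big),$$
where we used $\rho\sqrt q\le B$ and $t\lambda=\sqrt{nd}$.

For the second term in (4),
$$\frac{n^{3/2}\rho}\lambda=\frac{\Gamma t}{s\sqrt d}\lesssim\Gamma\Big(\eta+\frac1{\rho\sqrt n}\Big).$$
Combining these estimates, $\Psi+\mathrm{Lap}(8k)\ge c_2\Gamma-\mathcal E$ for a random variable $\mathcal E\ge0$ with
$$\mathbb E\,\mathcal E\lesssim k+\Gamma\Big(\eta+\sqrt{d/n}+\frac1{\rho\sqrt n}\Big).\tag{8}$$

It remains to compare $\Gamma=c_1\min(n\rho/\sqrt q,\ n^2\rho^2/\lambda)$ with $k$. From $C\alpha_*\le\rho\le B/\sqrt q$ we get
$$n\rho/\sqrt q\ge C/\epsilon,\qquad n\rho/\sqrt q\ge n\rho^2/B\ge C^2\sqrt d/B.$$
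Also $k\lambda=\eta^{-1}\sqrt{nd}\max(1/\epsilon,\sqrt n)\le\eta^{-1}n^2\alpha_*^2$, so $n^2\rho^2/\lambda\ge\eta C^2k$. Finally, $d/n\le1/C$ and $\rho\sqrt n\ge C$.

Choose $\eta$ small and then $C$ large. Then $C_0k<c_2\Gamma/2$, and (8) gives $\mathbb E\,\mathcal E\le c_2\Gamma/12$. Markov's inequality completes the proof. ∎

## 4. Lower bounds, and proof of Corollary 3

The rejection probability of an $(\epsilon,\epsilon)$-DP test changes by at most $e^\epsilon-1+\epsilon\le3\epsilon$ between neighbouring datasets. Call the difference between its rejection probabilities under an alternative and under $P_0^{\otimes n}$ its *advantage*. Success requires advantage at least $2/3$.

Against $P^{\otimes n}$, a coordinatewise coupling gives
$$\text{advantage}\le3n\epsilon\,\mathrm{TV}(P,P_0).\tag{9}$$
Now let $\bar P$ be any law of $n$ records. By Marton's inequality [11], the means of a sensitivity-one function under $\bar P$ and $P_0^{\otimes n}$ differ by at most $\{n\,\mathrm{KL}(\bar P\|P_0^{\otimes n})/2\}^{1/2}$. Together with Pinsker's inequality, this gives
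$$\text{advantage}\le\min(1,3\epsilon\sqrt n)\,\{\mathrm{KL}(\bar P\|P_0^{\otimes n})/2\}^{1/2}.\tag{10}$$
Transport inequalities were used in this way in [12] and [5].

**Lemma 6.** *Suppose that $\gamma\mapsto\ell_\gamma=dP_\gamma/dP_0-1$ is $K$-Lipschitz from $\{\|\gamma\|\le r\}$ to $L^2(P_0)$. Let $\bar\ell$ and $\bar P$ be the averages of $\ell_\gamma$ and $P_\gamma^{\otimes n}$ over the sphere $\|\gamma\|=r$. Then*
$$\mathrm{KL}(\bar P\|P_0^{\otimes n})\le n\|\bar\ell\|^2+CK^4n^2r^4/d .$$

*Proof.* For independent uniform points $\gamma,\gamma'$ of the sphere,
$$e^{\mathrm{KL}}\le1+\chi^2=\mathbb E(1+\langle\ell_\gamma,\ell_{\gamma'}\rangle)^n\le\mathbb Ee^{n\langle\ell_\gamma,\ell_{\gamma'}\rangle}.$$
By concentration of measure, an $L$-Lipschitz function $f$ on this sphere satisfies $\mathbb Ee^{f-\mathbb Ef}\le e^{CL^2r^2/d}$. Apply this in $\gamma$ and then in $\gamma'$. Both times $L\le nK^2r$, because $\|\ell_{\gamma'}\|$ and $\|\bar\ell\|$ are at most $Kr$. ∎

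**Proof of Theorem 2(b).** Here $\ell_\gamma(v)=\tanh\gamma\cdot v$, so $K=\sqrt B$ and $\bar\ell=0$. Lemma 6 and (10) give the first two terms. The third follows from (9) and $\mathrm{TV}(P_{\alpha u},P_0)\le\alpha\,\mathbb E|u\cdot V|$. ∎

**Proof of Corollary 3.** Pair each $X\sim P_\theta$ with an independent $X'\sim P_0$. Since
$$e^{\theta\cdot x}=e^{\theta\cdot(x-x')/2}\,e^{\theta\cdot(x+x')/2},$$
the difference $X-X'$ is $\theta/2$-tilted. For $\|\theta\|\le c$, the likelihood ratio $L_\theta$ is bounded in $L^4(P_0)$. Hölder's inequality then bounds the fourth moments of $u\cdot(X-X')$, and the second moments are at least $\operatorname{Var}(u\cdot X')\ge1/B$. So (M) holds with $q=1$ and a larger $B$, and Theorem 2(a) applies.

For the lower bound, put $S=u\cdot(x-\mathbb E_\theta X)$. The derivatives $\partial_uL_\theta=L_\theta S$ and $\partial_u^2L_\theta=L_\theta(S^2-\mathbb E_\theta S^2)$ are bounded in $L^2(P_0)$. Hence $K\lesssim1$ and $\mathrm{TV}(P_\theta,P_0)\lesssim\|\theta\|$. The linear Taylor term averages to zero over the sphere, so $\|\bar\ell\|\lesssim r^2$. Now apply (9), (10) and Lemma 6, using $n\ge d$. ∎

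## 5. Proof of Theorem 1

### Part (a): an exact reduction

We remove the dependence caused by risk sets by comparing subjects in disjoint pairs. This idea goes back to the matched-pair analysis of Holt and Prentice [13].

Suppose that, within a pair, subject $i$ is observed to fail at a time $t$ when subject $j$ is still at risk. With probability $\min(1,e^{-\beta_0\cdot Z_i(t)-B^2})$, output $U=Z_i(t)-Z_j(t)$. In every other case output $U=0$. This gives $\lfloor n/2\rfloor$ i.i.d. vectors. Each subject affects only one of them, so any $\epsilon$-DP test on the vectors is $\epsilon$-DP for the subjects.

The process $N_i$ has intensity $Y_ie^{\beta\cdot Z_i}\lambda_0$. So for bounded $f$ with $f(0)=0$,
$$\mathbb Ef(U)=2e^{-B^2}\,\mathbb E\int_0^1f(Z_1-Z_2)\,Y_1Y_2\,e^{(\beta-\beta_0)\cdot Z_1}\,d\Lambda_0.\tag{11}$$
Write $Z_1=(Z_1-Z_2)/2+(Z_1+Z_2)/2$ in the exponent. Since the two subjects are exchangeable, it follows that
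$$V=\sqrt d\,U\quad\text{is $\gamma$-tilted, with}\quad\gamma=\frac{\beta-\beta_0}{2\sqrt d}.$$
This holds exactly, for every baseline hazard, censoring law and covariate law.

Next we check (M). All the exponentials are bounded above and below, so (11) gives, for $j=2,4$,
$$\mathbb E(u\cdot U)^j\asymp\int_0^1\mathbb E\big[w_1w_2\{u\cdot(Z_1-Z_2)\}^j\big]\,d\Lambda_0 .$$
For $j=2$ the integrand equals $2\,\mathbb Ew\cdot\mathbb E[w\{u\cdot(Z-\bar z)\}^2]$. For $j=4$ it is at most $16\,\mathbb Ew\cdot\mathbb E[w\{u\cdot(Z-\bar z)\}^4]$. Since $\mathbb Ew(t)\asymp1$ and $\|V\|^2\le4B^2d$, condition (M) holds with a larger constant in place of $B$.

Also $\|\gamma\|\le B/\sqrt d\le B/\sqrt q$, and $\rho=\min(\|\gamma\|,1)\asymp\|\beta-\beta_0\|/\sqrt d$. If the alternative is nonempty then $CR\le2B$, which forces $n\ge C^2d^{3/2}/(4B^2)$. Theorem 2(a) therefore gives the identity test.

For binary testing, let $u$ be the direction of $\beta_1-\beta_0$, put $s=c_1/\sqrt q$, and use the statistic $\sum_i\sin(s\,u\cdot V_i)$. Its sensitivity is at most $2$ and its variance is $\lesssim ns^2$. Its mean is zero under $\beta_0$ and, by (7), is $\gtrsim n\rho s$ under $\beta_1$. The Laplace mechanism succeeds once $\rho\ge C(n^{-1/2}+\sqrt q/(n\epsilon))$, as required. ∎

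### Part (b): the lower bounds

We may assume $n\ge d$. Indeed, extra samples can be ignored, and $R,R_{\rm bin}\ge1$ whenever $n\le d$.

Fix a null law $P_0\in\mathcal C(B,q)$ and put $\tilde Z=Z-\bar z$. Let $P_\gamma$ have the same law of covariates and censoring, coefficient $\beta_0+\gamma$, and baseline hazard $\lambda_0e^{-\gamma\cdot\bar z}$.

The quantities $\mathbb E[Y(t)\mid Z]$, $e^{\beta\cdot Z(t)}$ and $\lambda_0(t)$ change by factors $e^{O(\|\gamma\|)}$. So does $M_2$, because it is an integrated weighted variance. Recentring increases $M_4$ by a further factor of at most $16$. Hence $P_\gamma\in\mathcal C(3B,q)$ for $\|\gamma\|\le c$.

With $dA=Ye^{\beta_0\cdot Z}d\Lambda_0$, the likelihood ratio is
$$L_\gamma=\exp\Big\{\int\gamma\cdot\tilde Z\,dN-\int(e^{\gamma\cdot\tilde Z}-1)\,dA\Big\}.$$
Let $J_j(u)=\int|u\cdot\tilde Z|^j\,d(N+A)$. Both $L_\gamma$ and the total mass of $N+A$ are bounded. Therefore
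$$|\partial_uL_\gamma|\lesssim J_1(u),\qquad|\partial_u^2L_\gamma|\lesssim J_2(u),\qquad\mathbb E_0J_1(u)^2\lesssim\mathbb E_0J_2(u)=2M_2(u)\lesssim1/d .$$
So Lemma 6 applies with $K\lesssim d^{-1/2}$. The average of $J_2(u)$ over unit vectors is $\lesssim1/d$ pointwise, so Taylor's theorem gives $|\bar\ell|\lesssim r^2/d$. Since $n\ge d$, we obtain
$$\mathrm{KL}(\bar P\|P_0^{\otimes n})\lesssim\frac{n^2r^4}{d^3},\qquad\mathrm{KL}(P_{ru}^{\otimes n}\|P_0^{\otimes n})\lesssim\frac{nr^2}d,\qquad\mathrm{TV}(P_{ru},P_0)\lesssim r\,\mathbb E_0J_1(u)\lesssim\frac r{\sqrt d}.$$

By (10), the first bound gives the terms $d^{3/2}/n$ and $d^{3/2}/(n^{3/2}\epsilon)$ for identity testing, and the second gives $d/n$ for binary testing. By (9), the third gives $d/(n\epsilon)^2$ for both problems. This proves the statement for $q=1$ at every null law.

For general $q$, take the time-constant covariate $Z=V/\sqrt d$ with $V\sim\nu_q$. Take $\lambda_0=1$ and censor at time $1$. Then
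$$\|Z\|^2\le2,\qquad \mathbb EZZ^\top=I/d,\qquad\mathbb E(u\cdot Z)^4\le(q+3)/d^2.$$
Since $\|\beta_0\|\le1$, the weights $\mathbb E[w(t)\mid Z]$ lie between positive absolute constants. So this law belongs to $\mathcal C(B_1,q)$ for an absolute constant $B_1$, and its perturbations belong to $\mathcal C(B,q)$ once $B\ge3B_1$.

In the first coordinate direction, $\mathbb E_0J_1(e_1)\lesssim\mathbb E|e_1\cdot Z|=(qd)^{-1/2}$. Now (9) gives the term $qd/(n\epsilon)^2$ for both problems. ∎

### Part (c): a fast test

We use a simplified form of the folded clipping of Narayanan [3]. Write $n$ for the number of pair vectors. Project them onto the ball $\|V_i\|^2\le D:=4B^2d$, which has no effect under the model. Put $\mu=\mathbb EV_i$. Then $\mu=0$ under the null, and $\|\mu\|\gtrsim\|\beta-\beta_0\|/\sqrt d$ by (6). As in part (a), we may assume $n\ge Cd^{3/2}$.

Let $S=\sum_iV_i$ and $y_i=S\cdot V_i$. Set
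$$k=\lceil100/\epsilon\rceil,\qquad L=C\big(\sqrt{nd\log n}+d\log n\big),\qquad M=L+2D(k+1)+Cn\sqrt d/k .$$
Write $[\,\cdot\,]_a^b$ for clipping to $[a,b]$, and define
$$G=\min\big\{j\in\mathbb Z_{\ge0}:\#\{i:|y_i|>L+2Dj\}\le j\big\},\qquad T=2\sum_i[y_i]_{-M}^M-\|S\|^2-\sum_i\|V_i\|^2 .$$
Both can be computed in time $O(nd+n\log n)$.

*Privacy.* Replacing one vector changes $S$ by some $e$ with $\|e\|\le2\sqrt D$. Every other $y_i$ moves by at most $2D$. So $G$ has sensitivity $1$.

Suppose that $G\le k$. Let $I$ consist of the replaced index and the at most $k$ indices with $|y_i|>L+2Dk$. Indices outside $I$ are unclipped in both datasets. Hence the change in $T$ is
$$2\sum_{i\notin I}e\cdot V_i-2e\cdot S+O(M+kD),$$
which is at most $C_1M$ in absolute value. It follows that
$$\Psi'=\max\big\{[T/(C_1M)]_0^k,\ \min(G,k)\big\}$$
has sensitivity $1$. Indeed, if either of two neighbours has $G\le k$, both arguments change by at most $1$. Otherwise $\Psi'=k$ on both. We reject if $\Psi'+\mathrm{Lap}(1/\epsilon)>k/2$.

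*Accuracy.* Apply Bernstein's inequality conditionally on $V_i$, and take a union bound. With probability $0.99$, every $i$ satisfies $|y_i|\le L+n\sqrt D\|\mu\|$.

Without clipping, $T$ would equal $T_0=\sum_{i\ne j}V_i\cdot V_j$. This has mean $n(n-1)\|\mu\|^2$ and variance $\lesssim n^2d+n^3\|\mu\|^2$. So under the null, $G=0$ and $\Psi'\le k/4$ with probability $0.98$.

Under the alternative, either $G\ge k$ or at most $k$ terms are clipped. In the second case $T\ge T_0-2kn\sqrt D\|\mu\|$ on the Bernstein event. Since $kM\ge k^2D+n\sqrt d$, we get $\Psi'=k$ with probability $0.98$ once $n^2\|\mu\|^2\ge C'kM$. Finally,
$$kM\lesssim n(\sqrt d+\log n)+dk^2+d\log^2n,$$
and $d\log^2n\lesssim n$. This gives the stated rate. ∎

## 6. Proof of Theorem 4

Let $X_1,\dots,X_n\sim N(\mu,I_d)$. All constants in this section are absolute. We first construct a coarse statistic that detects only means much larger than the testing radius. We then sharpen it by adding one random shift to all the data.

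Define $\rho_0$ by $\max(\rho_0,\rho_0^2)=\sqrt{d/n}$. For a large constant $K$, call $f:(\mathbb R^d)^n\to[0,\Gamma]$ a *$(\rho,\Gamma)$-score* if:

- it has sensitivity at most $1$;
- it is unchanged when the same orthogonal map is applied to all the points;
- $\mathbb P_\mu(f=0)\ge0.99$ when $\|\mu\|\le\rho$, and $\mathbb P_\mu(f=\Gamma)\ge0.99$ when $\|\mu\|\ge K\rho$.

**Lemma 7.** *Let $\rho\ge\rho_0$, $\bar\rho=\min(\rho,1)$ and $\tau=\sqrt{\log(e/\bar\rho)}$. There is a $(\rho,\,n\bar\rho/(2\tau))$-score given by a semidefinite program of polynomial size. Without computational restrictions, there is a $(\rho,\,cn\bar\rho)$-score.*

Our programs measure how much data must be deleted to satisfy a spectral constraint. This follows the use of convex relaxations from robust statistics as private scores [14].

*Proof.* Write $\mu=ru$ with $\|u\|=1$. We use the standard bounds
$$\|\mathsf G\|\le\sqrt n+\sqrt d+C,\qquad\|\mathsf G\mathsf G^\top-dI\|\le C(\sqrt{nd}+n),$$
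which hold with probability $0.999$ for an $n\times d$ standard Gaussian matrix $\mathsf G$. Let $A$ be a large constant, chosen before $K$. In Cases 1 and 2, $f$ is the minimum of $\Gamma=n\bar\rho/(2\tau)$ and the value of the program. Orthogonal invariance is immediate.

*Case 1: $\rho\le1$.* Here $\rho\ge\sqrt{d/n}$. Minimise $\sum_i(1-w_i)$ over $w\in[0,1]^n$, subject to the linear matrix inequality
$$\frac1n\sum_iw_i(v\cdot X_i+z)^2\le(1+A\rho\tau)\|v\|^2+(1+A\rho/\tau)z^2\quad\text{for all }(v,z)\in\mathbb R^{d}\times\mathbb R.\tag{12}$$
Setting $w_i=0$ preserves feasibility and makes $X_i$ irrelevant. So the value has sensitivity $1$.

Suppose $r\le\rho$. With probability $0.99$, we have $\|n^{-1}\sum X_iX_i^\top\|\le1+C\rho$ and $\|n^{-1}\sum X_i\|\le C\rho$. Since $2\|v\||z|\le\tau\|v\|^2+z^2/\tau$, the weights $w_i\equiv1$ are then feasible.

Suppose $r\ge K\rho$. Put $\eta=\rho/(2\tau)$ and $g_i=u\cdot X_i-r\sim N(0,1)$. Let $t=4\log(e/\eta)$, so that $t\lesssim\tau^2$ and $\mathbb E(g_i^2-t)_+\le\eta$. By Markov's inequality, with probability $0.995$ every $w$ with $\sum(1-w_i)\le\eta n$ satisfies
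$$\sum_i(1-w_i)g_i^2\le\eta nt+\sum_i(g_i^2-t)_+\le Cn\rho\tau .$$
Cauchy–Schwarz then gives $|\sum(1-w_i)g_i|\le Cn\rho$. Also, with probability $0.995$, both $|\sum g_i|$ and $|\sum(g_i^2-1)|$ are at most $C\sqrt n\le Cn\rho$.

On these events, the left side of (12) at $(v,z)=(u,\tau)$ is at least
$$1-C\rho(r+\tau)+(1-\eta)(r+\tau)^2\ \ge\ 1+\tau^2+(r/2-C'\rho)(r+\tau).$$
The right side is $1+\tau^2+2A\rho\tau$. For large $K$ no such $w$ is feasible, so $f=\eta n=\Gamma$.

*Case 2: $\rho>1$.* Here $\rho^2\ge\sqrt{d/n}$ and $\Gamma=n/2$. Let $X$ be the data matrix, and let $\circ$ denote the entrywise product. Minimise $\sum_i(1-w_i)$ over $w\in\mathbb R^n$ and symmetric matrices $\mathsf W$, subject to
$$\mathsf W\succeq ww^\top,\qquad\operatorname{diag}\mathsf W=w,\qquad\|(XX^\top-dI)\circ\mathsf W\|\le An\rho^2 .$$
These constraints force $w\in[0,1]^n$. Zeroing $w_i$ and the $i$th row and column of $\mathsf W$ preserves feasibility and makes $X_i$ irrelevant. So the sensitivity is again $1$.

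With probability $0.99$,
$$XX^\top-dI=r^2\mathbf 1\mathbf 1^\top+E,\qquad\|E\|\le Cn(\rho^2+r).$$
If $r\le\rho$, then $(w,\mathsf W)=(\mathbf 1,\mathbf 1\mathbf 1^\top)$ is feasible. Conversely, any feasible point with $\sum w_i\ge n/2$ satisfies
$$An^2\rho^2\ge r^2\,\mathbf 1^\top\mathsf W\mathbf 1+\operatorname{tr}(E\mathsf W)\ge r^2n^2/4-Cn^2(\rho^2+r).$$
This is impossible when $r\ge K\rho$.

*The unrestricted score.* If $\rho$ exceeds a small constant, then $\tau\lesssim1$ and we truncate the scores above. Otherwise put
$$f=\Big[\frac12\sup_{\|v\|=1}\sum_i[v\cdot X_i]_{-1}^1-200n\rho\Big]_0^{cn\rho}.$$
Suppose $r\le\rho$. The supremum is nonnegative. By symmetrisation and contraction, its mean is at most $n\rho+2\sqrt{n(d+1)}\le4n\rho$. Markov's inequality gives $f=0$ with probability $0.99$.

Suppose $r\ge K\rho$. The sum at $v=u$ has mean $\gtrsim n\min(r,1)$ and standard deviation at most $\sqrt n\le n\rho$. For $K$ large and $\rho$ small, Chebyshev's inequality gives $f=cn\rho$ with probability $0.99$. ∎

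**Lemma 8.** *Let $f$ be a $(\rho,\Gamma)$-score and let $t_0=K'\rho^2/d$, for a large constant $K'$. Independently of the data, draw $t$ uniformly from $[0,t_0]$ and then $\xi\sim N(0,tI_d)$. Put*
$$\bar G(\mu)=\mathbb E_\mu f(X_1+\xi,\dots,X_n+\xi).$$
*Then, for all $\|\mu\|\le\rho$,*
$$\bar G(\mu)-\bar G(0)\ge\frac{\Gamma\|\mu\|^2}{2K'\rho^2}.$$

*Proof.* The function $G(\mu)=\mathbb E_\mu f$ is radial and has bounded derivatives of all orders. Let $\mathsf P_t$ denote convolution with $N(0,tI)$, so that $\bar G=t_0^{-1}\int_0^{t_0}\mathsf P_tG\,dt$. By the heat equation, the Laplacian of $\bar G$ is
$$\Delta\bar G=\frac2{t_0}\,(\mathsf P_{t_0}G-G).$$
Choose $K'$ so that an $N(0,t_0I)$ vector has norm at least $(K+1)\rho$ with probability $0.99$. On the ball $\|\mu\|\le\rho$ we then have $\mathsf P_{t_0}G\ge0.98\,\Gamma$ and $G\le0.01\,\Gamma$. Hence $\Delta\bar G\ge\Gamma/t_0$ there.

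So $\bar G(\mu)-\Gamma\|\mu\|^2/(2dt_0)$ is subharmonic on the ball. It is also radial, so by the sub-mean-value inequality it is minimised at the origin. ∎

**The test.** Put $\rho=\max(\alpha,K\rho_0)$. Take the semidefinite scores $f$ and $f'$ of Lemma 7 at scales $\rho$ and $\rho/K$. Their ranges satisfy $\Gamma'\asymp\Gamma$. We run two tests, each with budget $\epsilon/2$, and reject if either rejects.

1. Draw $n$ independent shifts $\xi_j$ as in Lemma 8, and compute $n^{-1}\sum_jf(X_1+\xi_j,\dots,X_n+\xi_j)$. Subtract an independent copy computed from simulated null data. Add Laplace noise, and reject above $C(\sqrt n+1/\epsilon)$.
2. Add Laplace noise to $f'(X_1,\dots,X_n)$, and reject above $\Gamma'/2$.

Given the auxiliary randomness, both statistics have sensitivity $1$. So the procedure is $\epsilon$-DP.

The first statistic has mean $\bar G(\mu)-\bar G(0)$ and variance $O(n)$. Indeed, its variance given the shifts is $O(n)$ by the Efron–Stein inequality, and its conditional mean has variance $O(\Gamma^2/n)=O(n)$.

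Suppose that, for a large constant $C'$,
$$\Gamma\alpha^2/\rho^2\ge C'(\sqrt n+1/\epsilon).\tag{13}$$
Then each test rejects the null with probability at most $0.05$. By Lemma 8 and Chebyshev's inequality, the first has power $0.95$ when $\alpha\le\|\mu\|\le\rho$. Since (13) gives $\Gamma'\gtrsim C'/\epsilon$, the second has power $0.95$ when $\|\mu\|\ge\rho$.

It remains to verify (13). By the choice of $\rho$,
$$\frac{\Gamma\alpha^2}{\rho^2}=\frac{n\alpha^2}{2\tau\max(\rho,\rho^2)}\gtrsim\frac1\tau\min\Big(n\alpha,\ \frac{n^{3/2}\alpha^2}{\sqrt d}\Big).$$
So (13) holds once $n\ge C\tau^2n_*$, and $\tau^2\le\log(e/\alpha)$.

The procedure solves $O(n)$ bounded, strictly feasible semidefinite programs. Each can be solved deterministically to additive error $1$ in polynomial time. This raises the sensitivities to at most $3$ and perturbs the statistics by $O(1)$, so only constants change.

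With the unrestricted scores, the same argument holds with $\tau$ replaced by a constant, so $O(n_*)$ samples suffice. The matching lower bound is Narayanan's [3]. ∎
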